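\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remrk}{Remark}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}

\title{The Volume of Metric Balls in Grassmann Manifolds of Arbitrary
Dimensions, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Liu and Rider determined the volume of a chordal ball of radius at most
one in the Grassmann manifold, exactly in the complex case and to leading order
in the real case. This paper gives a short, self-contained proof of their
formula. A random plane is generated one basis vector at a time, and
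Archimedes' formula for the projection of a sphere is applied to each vector.
The resulting factors cancel and leave the volume of a Euclidean ball. Neither
the law of the principal angles nor a Selberg integral is needed, and one
argument covers both fields and all dimensions. In the real case it gives the
constant in closed form and an error bound that does not depend on the
dimensions. The sphere packing and distortion rate bounds follow with explicit
error terms.
\end{abstract}

\section{Introduction}

Let $\LL$ be $\RR$ or $\CC$, and put $\beta=1$ or $\beta=2$ accordingly. The
$p$-dimensional linear subspaces of $\LL^n$, called planes below, are the
points of the \emph{Grassmann manifold} $\GG_{n,p}(\LL)$. Its real dimension is
\[
t=\beta p(n-p).
\]
Finite subsets of this manifold, or codes, serve as beamforming codebooks in
multiple-input multiple-output (MIMO) systems with limited feedback
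\cite{MSEA,DLR1}.

Suppose that the columns of $\mb P$ and $\mb Q$ are orthonormal bases of two
planes $P$ and $Q$. The singular values of $\mb P^\dagger\mb Q$ are the cosines
of the principal angles $\theta_1,\dots,\theta_p$, and the \emph{chordal
distance} \cite{CHS} is given by
\begin{equation}\label{eq:dc}
d_c^2(P,Q)=\sum_{i=1}^p\sin^2\theta_i=p-\|\mb P^\dagger\mb Q\|^2 .
\end{equation}
Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm. Volumes are taken
with respect to the unique probability measure $\mu$ that is invariant under
the orthogonal or unitary group of $\LL^n$. Thus the volume of a closed ball
$B(\delta)$ of radius $\delta$ does not depend on its center.

This volume controls two quantities of interest in quantization. One is the
largest size $N(\delta)$ of a code whose elements are at mutual distance at
least $\delta$. The other is the distortion rate function
\[
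D^*(K)=\inf_{|\mathcal C|=K}\mathrm E\Big[\min_{P\in\mathcal C}d_c^2(P,Q)\Big],
\]
where $Q$ has law $\mu$.

The volume was computed for complex lines in \cite{MSEA}, and asymptotically
for fixed $p$ and large $n$ in \cite{BN}. Dai, Liu and Rider
\cite[Theorem~1]{DLR1} stated the formula for all $n$ and $p$. Their proof, in
the journal version \cite{DLR2}, starts from the joint density of the principal
angles \cite{James}. Zhu, Li and Liang \cite{ZLL} derive the complex formula
from that density and a Selberg integral over a simplex, and the treatment of
larger radii in \cite{PWTC} starts from the same density. Comparison with a
ball in the tangent space gives the leading term \cite{PWTH}, but it does not
show that the complex formula is exact. The authors of \cite{PWTH} liken this
exactness to the formula for the area of a spherical cap.

This paper proves the theorem directly from that fact about spheres. The proof
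uses only one parametrization of a sphere and linear changes of variable in a
single vector. Its ingredients have a long history. The density
(\ref{eq:density}) reached along the way is the classical law of a corner of a
random orthogonal or unitary matrix \cite{Khatri,Eaton,FS,Neretin}, commonly
obtained from matrix beta distributions or matrix delta functions. A related
measure-preserving map from a matrix ball to the complex Grassmann manifold
appears in \cite{ABSTP}. Conditioning on successive columns is a standard
device, and the substitution used in Step~2 below is the one with which Hua
evaluated integrals over matrix balls \cite[Ch.~II]{Hua}. The contribution here
is to assemble these ideas into a complete elementary proof of the volume
formula. None of the results just cited is assumed.

\section{Metric Balls in $\GG_{n,p}(\LL)$}

This section proves the volume formula and then matches its constant with the
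expressions printed in \cite{DLR1}.

\begin{thm}\label{thm:vol}
Let $1\le p\le n$ and
\begin{equation}\label{eq:c}
c_{n,p,\beta}=\frac1{\Gamma(\frac t2+1)}\prod_{k=1}^p
\frac{\Gamma\big(\frac\beta2(n-k+1)\big)}{\Gamma\big(\frac\beta2(p-k+1)\big)} .
\end{equation}
For $0<\delta\le1$,
\begin{align}
\mu(B(\delta))&=c_{n,p,2}\,\delta^{2p(n-p)}
  &&\text{if }\LL=\CC,\label{eq:complex}\\
1\le\frac{\mu(B(\delta))}{c_{n,p,1}\,\delta^{p(n-p)}}&\le\frac1{\sqrt{1-\delta^2}}
  &&\text{if }\LL=\RR,\label{eq:real}
\end{align}
where the last bound is read as $+\infty$ at $\delta=1$.
\end{thm}

The ratio in (\ref{eq:real}) is $1+O(\delta^2)$, hence $1+o(\delta)$ as
asserted in \cite{DLR1}. The upper bound also improves the bound
$(1-\delta^2)^{-p/2}$ of \cite{DLR2}.

Write $A(d)=2\pi^{d/2}/\Gamma(d/2)$ for the area of the unit sphere in $\RR^d$.
The only tool is the following form of Archimedes' theorem.

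\begin{lemma}\label{lem:arch}
Let $j,m\ge1$, let $\mb u$ be uniform on the unit sphere of $\LL^{j+m}$, and
let $\mb J$ be an $m\times(j+m)$ matrix with orthonormal rows. Then
$\mb w=\mb J\mb u$ has density
\[
\frac{A(\beta j)}{A(\beta(j+m))}\,\big(1-\|\mb w\|^2\big)^{\frac{\beta j}2-1},
\qquad\|\mb w\|<1 .
\]
\end{lemma}

\begin{IEEEproof}
By invariance, assume that $\mb J$ keeps the last $m$ coordinates. Outside a
null set, $\mb u=(\rho\mb v,\mb w)$, where $\rho=\sqrt{1-\|\mb w\|^2}>0$ and
$\mb v$ is a unit vector in $\LL^j$. Varying $\mb v$ and varying $\mb w$ move
$\mb u$ in orthogonal directions. The first scales area by $\rho^{\beta j-1}$
and the second by $\sqrt{1+\|\nabla\rho\|^2}=1/\rho$. So the surface element is
$\rho^{\beta j-2}\,d\mb v\,d\mb w$. Integrate out $\mb v$ and divide by the
total area. (If $\beta j=1$, then $d\mb v$ counts the $A(1)=2$ points $\pm1$.)
\end{IEEEproof}

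\medskip
\begin{IEEEproof}[Proof of Theorem \ref{thm:vol}]
If $p=n$, the manifold is a point, $t=0$ and $c_{n,n,\beta}=1$. So assume
$m=n-p\ge1$.

\emph{Step 1: the distance is a Euclidean norm.} Draw
$\mb u_1,\dots,\mb u_p\in\LL^n$ in turn, each uniformly among the unit vectors
orthogonal to its predecessors. Their span $Q$ has an invariant law, which is
therefore $\mu$. Center the ball at $P=\LL^p\times\{0\}$, and let $\mb\Pi$ be
the $m\times n$ matrix that keeps the last $m$ coordinates. Put
$\mb z_k=\mb\Pi\mb u_k$ and $\mb Z=[\mb z_1,\dots,\mb z_p]$. Since the
$\mb u_k$ are unit vectors, (\ref{eq:dc}) gives
\[
d_c(P,Q)=\|\mb Z\| .
\]

\emph{Step 2: one column.} Set
\[
\mb M_k=\mb I_m-\sum_{i\le k}\mb z_i\mb z_i^\dagger,\qquad
\mb w_k=\mb M_{k-1}^{-1/2}\mb z_k,\qquad a_k=1-\|\mb w_k\|^2 .
\]
Condition on $\mb u_1,\dots,\mb u_{k-1}$, and assume inductively that
$\mb M_{k-1}$ is positive definite, as $\mb M_0=\mb I_m$ is. Let the columns of
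$\mb E$ be an orthonormal basis of $\{\mb u_1,\dots,\mb u_{k-1}\}^\perp$. Then
$\mb u_k=\mb E\mb u$, with $\mb u$ uniform on the unit sphere of $\LL^{n-k+1}$,
and
\[
(\mb\Pi\mb E)(\mb\Pi\mb E)^\dagger
=\mb\Pi\Big(\mb I_n-\sum_{i<k}\mb u_i\mb u_i^\dagger\Big)\mb\Pi^\dagger
=\mb M_{k-1}.
\]
Hence $\mb J=\mb M_{k-1}^{-1/2}\mb\Pi\mb E$ has orthonormal rows, and
Lemma~\ref{lem:arch} applies to $\mb w_k=\mb J\mb u$ with $j=p-k+1$. In
particular, $a_k>0$ almost surely. The identity
\[
\mb M_k=\mb M_{k-1}^{1/2}\big(\mb I_m-\mb w_k\mb w_k^\dagger\big)\mb M_{k-1}^{1/2}
\]
shows that $\mb M_k$ is positive definite exactly when $a_k>0$, which continues
the induction. It also shows that $\det\mb M_k=a_1\cdots a_k$.

The linear map $\mb M_{k-1}^{1/2}$, which takes $\mb w_k$ to $\mb z_k$,
multiplies volume by $(\det\mb M_{k-1})^{\beta/2}$. So the conditional density
of $\mb z_k$ is
\begin{equation}\label{eq:cond}
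\frac{A(\beta(p-k+1))}{A(\beta(n-k+1))}\cdot
\frac{a_k^{\frac\beta2(p-k+1)-1}}{(a_1\cdots a_{k-1})^{\beta/2}}
\qquad\text{on }\{a_k>0\}.
\end{equation}
It depends on the earlier vectors only through $\mb z_1,\dots,\mb z_{k-1}$.

\emph{Step 3: cancellation.} Multiply (\ref{eq:cond}) over $k=1,\dots,p$. Each
$a_k$ occurs in one numerator and in $p-k$ denominators, so its total exponent
is
\[
\tfrac\beta2(p-k+1)-1-\tfrac\beta2(p-k)=\tfrac\beta2-1,
\]
whatever the value of $k$. As $a_1\cdots a_p=\det\mb M_p$, the density of
$\mb Z$ on $\LL^{m\times p}\cong\RR^t$ is
\begin{equation}\label{eq:density}
\kappa\,\det\big(\mb I_m-\mb Z\mb Z^\dagger\big)^{\frac\beta2-1},
\qquad
\kappa=\prod_{k=1}^p\frac{A(\beta(p-k+1))}{A(\beta(n-k+1))} .
\end{equation}
This holds wherever all the $\mb M_k$ are positive definite, and the density is
zero elsewhere. In particular, (\ref{eq:density}) holds whenever $\|\mb Z\|<1$.

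\emph{Step 4: integration.} Let $\|\mb Z\|<\delta\le1$. The eigenvalues
$\lambda_i\ge0$ of $\mb Z\mb Z^\dagger$ sum to $\|\mb Z\|^2$, so
\[
1-\delta^2\le1-\sum_i\lambda_i\le\prod_i(1-\lambda_i)\le1 .
\]
On this Euclidean ball the density thus equals $\kappa$ if $\beta=2$, and lies
between $\kappa$ and $\kappa/\sqrt{1-\delta^2}$ if $\beta=1$. The boundary of
the ball is a null set, and its volume is $\omega_t\delta^t$, where
$\omega_t=\pi^{t/2}/\Gamma(\frac t2+1)$. Finally, the powers of $\pi$ cancel in
$\kappa\omega_t$, leaving $\kappa\omega_t=c_{n,p,\beta}$.
\end{IEEEproof}

\medskip
The proof is complete, and (\ref{eq:c}) is all that the applications need. In
\cite{DLR1} the constant is instead written in cases, and for $\LL=\RR$ it is
left as an integral. The next proposition translates (\ref{eq:c}) into those
forms, so that every assertion of \cite[Theorem~1]{DLR1} is recovered.

\begin{prop}\label{prop:const}
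If $p\le n/2$, then
\begin{align}
c_{n,p,2}&=\frac1{(np-p^2)!}\prod_{i=1}^p\frac{(n-i)!}{(p-i)!},\label{eq:c2}\\
c_{n,p,1}&=\frac{V_{n,p,1}}{2^p}
\int_{\substack{x_1\ge\cdots\ge x_p\ge0\\x_1+\cdots+x_p\le1}}\;
\prod_{i<j}(x_i-x_j)\prod_{i=1}^px_i^{\frac12(n-2p+1)-1}\,dx,\label{eq:c1}
\end{align}
where
\[
V_{n,p,1}=\prod_{i=1}^p\frac{A^2(p-i+1)\,A(n-p-i+1)}{2A(n-i+1)} .
\]
If $p\ge n/2$, the same formulas hold with $p$ replaced by $n-p$ everywhere on
the right.\footnote{In this second case \cite{DLR1} prints $p$ as the upper
index of the product of differences. It should be $n-p$, the number of
variables. Empty products and integrals equal $1$.}
\end{prop}

\begin{IEEEproof}
With $g(j)=\prod_{i=1}^j\Gamma(\beta i/2)$, the product in (\ref{eq:c}) is
$g(n)/(g(p)g(n-p))$. This is symmetric in $p$ and $n-p$, so we may assume
$p\le m=n-p$. Formula (\ref{eq:c2}) is (\ref{eq:c}) with $\beta=2$.

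Formula (\ref{eq:c1}) is $\kappa\omega_t$ with the Euclidean volume $\omega_t$
written in singular value coordinates. We include this standard change of
variables for completeness. Almost every $\mb Z\in\RR^{m\times p}$ has exactly
$2^p$ representations $\mb Z=\mb S\,\mathrm{diag}(\sigma)\,\mb T^{\top}$ with
$\sigma_1>\dots>\sigma_p>0$, where $\mb S\in\RR^{m\times p}$ and
$\mb T\in\RR^{p\times p}$ have orthonormal columns. Measure $\mb S$ and $\mb T$
column by column, using surface measure on the successive unit spheres. These
measures are invariant, with total masses $\prod_{i=1}^pA(m-i+1)$ and
$\prod_{i=1}^pA(p-i+1)$.

By invariance it suffices to find the Jacobian at $\mb S=[\mb I_p,\mb 0]^\top$,
$\mb T=\mb I_p$. There the two measures are $\prod_{i>j}dS_{ij}$ and
$\prod_{i>j}dT_{ij}$, and both $d\mb T$ and the top block of $d\mb S$ are
skew-symmetric. Therefore $dZ_{ii}=d\sigma_i$, $dZ_{ij}=\sigma_j\,dS_{ij}$ for
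$i>p$, and
\[
dZ_{ij}=\sigma_j\,dS_{ij}-\sigma_i\,dT_{ij},\qquad
dZ_{ji}=-\sigma_i\,dS_{ij}+\sigma_j\,dT_{ij}\qquad(j<i\le p).
\]
The Jacobian is thus
$\prod_{j<i}(\sigma_j^2-\sigma_i^2)\prod_j\sigma_j^{m-p}$. Integrate over
$\sum\sigma_i^2\le1$ and substitute $x_i=\sigma_i^2$. This gives $\omega_t$ as
the integral in (\ref{eq:c1}) times $4^{-p}\prod_{i=1}^pA(m-i+1)A(p-i+1)$.
Multiplying by $\kappa$ gives (\ref{eq:c1}).
\end{IEEEproof}

\begin{example}
For complex lines, $c_{n,1,2}=1$ and $\mu(B(\delta))=\delta^{2(n-1)}$, as in
\cite{MSEA}. For $\GG_{4,2}(\CC)$ the formula gives $\delta^8/2$, in agreement
with \cite{PWTC}.
\end{example}

\begin{example}
For lines in $\RR^2$, $\mu(B(\delta))=\frac2\pi\arcsin\delta$ and
$c_{2,1,1}=\frac2\pi$. Here (\ref{eq:real}) is the familiar inequality
$\sin\theta\le\theta\le\tan\theta$.
\end{example}

\begin{remrk}
The same proof covers the extension in \cite{DLR2} to a center of dimension
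$q$, with $p\le q<n$. Take $P=\LL^q\times\{0\}$, $m=n-q$ and $t=\beta pm$.
Lemma~\ref{lem:arch} is then used with $j=q-k+1$, and every $a_k$ ends with the
exponent $\gamma=\frac\beta2(q-p+1)-1$. The determinant in (\ref{eq:density})
is $1-\|\mb Z\|^2+O(\|\mb Z\|^4)$, and $\|\mb Z\|^2$ has mean
$t\delta^2/(t+2)$ over the Euclidean ball. Hence
\[
\mu(B(\delta))=c\,\delta^t\Big(1-\frac{\gamma t}{t+2}\,\delta^2+O(\delta^4)\Big),
\]
where $c$ is (\ref{eq:c}) with $q-k+1$ in place of $p-k+1$. If $\gamma=0$, then
$\mu(B(\delta))=c\,\delta^t$ for all $\delta\le1$.
\end{remrk}

\section{Quantization Bounds}

The two-sided estimate in Theorem~\ref{thm:vol} makes the error terms in the
quantization bounds of \cite{DLR1} explicit. The packing and random coding
arguments below are the usual ones, also used in \cite{DLR1,DLR2}. In this
section $p<n$ and $c=c_{n,p,\beta}$.

\begin{cor}
For $0<\delta<1$,
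\[
(1-\delta^2)^{1-\frac\beta2}\,c^{-1}\delta^{-t}\le N(\delta)\le
c^{-1}(\delta/2)^{-t}.
\]
\end{cor}

\begin{IEEEproof}
Take a code of size $N(\delta)$ with mutual distances at least $\delta$. By
maximality, the balls of radius $\delta$ about its elements cover the manifold.
The balls of any radius below $\delta/2$ about them are disjoint. Apply
Theorem~\ref{thm:vol} to both families.
\end{IEEEproof}

\begin{thm}\label{thm:drf}
Suppose that $r=(cK)^{-2/t}<1$. Then
\[
\frac t{t+2}\,r\,(1-r)^{\frac{2-\beta}t}\le D^*(K)\le
\frac2t\,\Gamma\Big(\frac2t\Big)\,r+p\,e^{-cK}.
\]
\end{thm}

As $K\to\infty$, these are the bounds of \cite[Theorem~2]{DLR1}.

\begin{IEEEproof}
Put $F(x)=\mu(B(\sqrt x))$ and $r_0=r(1-r)^{(2-\beta)/t}\le r$. For $x\le r_0$,
Theorem~\ref{thm:vol} gives $KF(x)\le(x/r_0)^{t/2}$. By the union bound, every
code of size $K$ has distortion at least
\[
\int_0^{r_0}\big(1-KF(x)\big)\,dx\ge
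\int_0^{r_0}\big(1-(x/r_0)^{t/2}\big)\,dx=\frac t{t+2}\,r_0 .
\]
For the upper bound, draw $K$ codewords independently from $\mu$.
Theorem~\ref{thm:vol} gives $KF(x)\ge(x/r)^{t/2}$ for $x\le1$, and $F(x)\ge c$
for $x\ge1$. The mean distortion is therefore
\[
\int_0^p\big(1-F(x)\big)^K dx\le\int_0^\infty e^{-(x/r)^{t/2}}dx+p\,e^{-cK}
=\frac2t\,\Gamma\Big(\frac2t\Big)\,r+p\,e^{-cK},
\]
and some code does at least as well as the mean.
\end{IEEEproof}

\section{Application to MIMO Systems with Limited Feedback}

Consider a transmitter with $L_T$ antennas that uses $s<L_T$ beams, selected
from a codebook of size $K=2^{R_{\mathrm{fb}}}$. In \cite{DLR1} the information
rate is approximated by scaling the power in the perfect-feedback rate by
$\eta_{\sup}=1-D^*(K)/s$, where $D^*$ refers to $\GG_{L_T,s}(\CC)$. That
approximation is not examined here, but Theorem~\ref{thm:drf} bounds the factor
itself at finite feedback rates. With $d=s(L_T-s)$ and $c=c_{L_T,s,2}$,
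whenever $cK>1$,
\[
1-\frac{\Gamma(1+1/d)}{s}\,(cK)^{-1/d}-e^{-cK}\le\eta_{\sup}\le
1-\frac{d}{s(d+1)}\,(cK)^{-1/d}.
\]

\section{Conclusion}

The chordal distance from a random plane to a fixed one is the Euclidean norm
of a block of a random orthonormal basis. Archimedes' formula, applied column
by column, shows that on the unit ball the density of this block is constant in
the complex case and constant up to second order in the real case. The volume
formula of Dai, Liu and Rider is then the formula for a Euclidean ball.

\end{document}
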